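\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\proof}{\noindent{\bf Proof \,}}
\newcommand{\qed}{${}$ $\hfill \square$\medskip}

\begin{document}
\title{Deformations of functions and vector fields without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
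\noindent We study formal deformations of the algebra of smooth complex
functions on a manifold, asking of the cochains only that they be bilinear.
The Hochschild--Kostant--Rosenberg theorem then fails in every degree
$q \geq 2$. Any differential star product can be altered, in arbitrarily
high order, into one that is not equivalent to a continuous star product,
not even as a deformation of rings. The Lie algebra of complex vector
fields is not formally rigid either. These results come from a space of
wave packets on which every nonzero differential operator with power series
coefficients is invertible.
\end{abstract}

\section{Introduction}\label{intro}

Quantisation replaces the product of two functions by a power series, and
it is customary to decide in advance that the terms of this series will be
differential operators. The associative law makes no mention of
derivatives. One may hope that it produces them of its own accord, just as
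the Leibniz rule turns a derivation into a vector field.

To make this precise, let $M$ be a smooth manifold of dimension $n \geq 1$,
and let $A = C^{\infty}(M,\C)$.

\begin{Definition}
A `star product' is an associative product on $A[[\hbar]]$ of the form
$$
f \star g = fg + \sum_{r \geq 1} \hbar^{r} C_{r}(f,g)\,,
$$
where the $C_{r} : A \times A \rightarrow A$ are bilinear over $\C$.
It is `differential' if the $C_r$ are bidifferential operators, and
`continuous' if they are continuous for the Fr\'echet topology.
Two star products are `equivalent' if they are intertwined by a series
$T = \id + \sum_{r \geq 1}\hbar^{r}T_{r}$ of linear maps
$T_{r} : A \rightarrow A$.
\end{Definition}

Differential star products are well understood. They were classified in
\cite{NT}, \cite{De} and \cite{BCG} for symplectic manifolds, and by
Kontsevich \cite{Ko} in general. Continuous star products give nothing new
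\cite{Pi}. Underlying all of this is the smooth version of the
Hochschild--Kostant--Rosenberg theorem \cite{HKR},
\begin{equation}\label{hkr}
\HH^{q}(A,A) \simeq \Gamma(\wedge^{q}T_{\C}M)\,.
\end{equation}
It is known if one restricts the Hochschild complex to cochains that are
differential \cite{Ve}, local \cite{CGD} or continuous
(\cite{Co}, \cite{Pf}, \cite{Na}).

In this paper, we ask whether (\ref{hkr}) and the classification of star
products survive if no restriction is made. We also ask the corresponding
question for the Lie algebra of vector fields. We are not aware of any
previous answer.

There are good grounds for expecting that they do. First, the polynomial
analogues hold without any topology. This is the original theorem of
\cite{HKR} and, for vector fields, the formal rigidity of the Witt algebra
(see \cite{Sc}). Secondly, regularity is automatic in degree one. Takens
\cite{Ta} proved that all derivations of the Lie algebra of vector fields
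are inner, and Skryabin \cite{Sk} treated degree one cohomology with
general tensor coefficients. Janssens \cite{Ja} proved that any Lie algebra
homomorphism which lifts vector fields to a principal bundle is a
differential operator. Thirdly, the continuous cohomology of the vector
fields on the circle with adjoint coefficients vanishes \cite{FS}. However,
continuous results do not transfer to arbitrary cochains (cf. \cite{ES}),
and the non-continuous cohomology of smooth vector fields is described in
\cite{FKK} as far from understood.

There is an inexpensive way to violate (\ref{hkr}) in degree two, which may
well be known to specialists. One twists the scalars by a discontinuous
derivation of $\C$ (proposition \ref{twist}). This leaves the deformed ring
as it was, so the real question is whether anything else can happen. We
therefore work with a coarser notion of equivalence.

\begin{Definition}
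Two star products are `ring equivalent' if they are intertwined by a series
$T = \id + \sum_{r\geq 1}\hbar^{r}T_{r}$ in which the $T_{r}$ are merely
additive. We write $\HH$ for Hochschild cohomology with all
$\C$-multilinear cochains, and $\HH_{\Q}$ for that with all multi-additive
cochains.
\end{Definition}

In \cite{Ja}, the ideal
structure of the vector fields \cite{SP} is used to derive locality from an
algebraic identity. This reduces the problem to the Taylor series at a
point, and a finite dimensional target then leaves room for only finitely
many derivatives. We make a similar reduction, and find that in degree two
the target is the space of all functions modulo the smooth ones. This
target is large enough to see an entire Taylor series.

The paper is organised as follows. In section \ref{points}, we carry out
the reduction. In section \ref{waves}, we construct a space of wave packets
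that accumulate at a point, and show that it is a vector space over the
skew field of fractions of the differential operators. In section
\ref{taylor}, we use it to deform Taylor series compatibly with products
and derivatives. Section \ref{main} contains the main result, theorem
\ref{star}. With $\cont$ the cardinality of the continuum, it says the
following.
\begin{center}
\emph{Every differential star product agrees, to any given order in
$\hbar$, with $2^{\cont}$ star products that are ring equivalent neither to
each other nor to a continuous star product.}
\end{center}
We also show there that (\ref{hkr}) holds precisely for $q \leq 1$. Vector
fields are treated in section \ref{vector}.

Several ingredients are classical. Summing bumps along a convergent
sequence is the argument behind Peetre's theorem \cite{Pe}. The use of
transcendental elements and divisible modules to build discontinuous
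derivations is familiar from Banach algebras \cite{Da}. The action of
differential operators on K\"ahler differentials goes back to Johnson
\cite{Jo}, and our inversion of operators is the usual parametrix
construction from microlocal analysis.

\section{Cocycles and points}\label{points}

We first show that cocycles of degree one are regular, even if they are only
additive. We then express cocycles of degree two in terms of derivations
modulo smooth functions. The Hochschild coboundary is denoted by $d_{H}$,
so that
$$
d_{H}b(f,g) = f\,b(g) - b(fg) + g\,b(f)\,.
$$
Vector fields are complex, and $\g = \Gamma_{c}(T_{\C}M)$ is the Lie algebra
of those with compact support.

\subsection{Derivations as vector fields}

\begin{Lemma}\label{derfun}
Let $U \subseteq M$ be open, and let $\beta : A \rightarrow C^{\infty}(U)$
be an additive map with $\beta(fg) = f\beta(g) + g\beta(f)$. Then $\beta$
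is a vector field on $U$.
\end{Lemma}
\proof
If $f$ vanishes near $m \in U$, then $f = fe$ for some $e$ that vanishes
near $m$, so $\beta(f)$ vanishes near $m$. Thus $\beta$ is local. Being a
derivation, it annihilates $\Q(i)$.

Suppose that $\beta(c)(m) \neq 0$ for a constant $c$. Choose distinct points
$m_{j} \rightarrow m$, different from $m$, at which $\beta(c) \neq 0$.
Choose bump functions $\chi_{j}$ with disjoint supports, equal to 1 near
$m_{j}$. Take integers $l_{j}$ with $|l_{j}\beta(c)(m_{j})| > j$. Then take
$q_{j} \in \Q(i)$ such that $c_{j} = l_{j}c - q_{j}$ is small enough for
$f = \sum_j c_{j}\chi_{j}$ to converge in $A$. By locality,
$\beta(f)(m_{j}) = l_{j}\beta(c)(m_{j})$. This is unbounded, although
$\beta(f)$ is continuous at $m$.

So $\beta$ annihilates constants, and is $\C$-linear. By Hadamard's lemma,
it is a tangent vector at each point of $U$. It is smooth because it maps
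co-ordinate functions to smooth functions. \qed

The locality argument in the next lemma is modelled on \cite{Ja}.

\begin{Lemma}\label{dervec}
Let $U \subseteq M$ be open, and let
$\beta : \g \rightarrow \Gamma(T_{\C}U)$ be an additive map with
$\beta([X,Y]) = [\beta(X),Y] + [X,\beta(Y)]$. Then $\beta = [Z,\,\cdot\,]$
for a vector field $Z$ on $U$.
\end{Lemma}
\proof
The Lie algebra of compactly supported vector fields on any manifold is
perfect (\cite{SP}, \cite{Ja}). Applied to $M - \{m\}$, this shows that a
field $X$ which vanishes near $m$ is a sum of brackets of such fields, so
that $\beta(X)$ vanishes near $m$. Thus $\beta$ is local, and it extends to
an additive derivation of the sheaf of vector fields on $U$.

We show that $\beta$ is $\C$-linear, working on a co-ordinate cube. For
$c \in \C$, the map $\gamma(X) = \beta(cX) - c\beta(X)$ satisfies
$\gamma([X,Y]) = [\gamma(X),Y]$. Hence $\gamma(\del_{1})$ commutes with all
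$\del_{\mu}$, and with $x_{\mu}\del_{1}$ for $\mu \geq 2$. It therefore
equals $\lambda(c)\del_{1}$ for a constant $\lambda(c)$. Since every field
on the cube has the form $[\del_{1},Y]$, we find
$\gamma(X) = \lambda(c)X$ for all $X$. It follows that $\lambda$ is a
derivation of $\C$.

If $\lambda(c) \neq 0$, choose $m_{j}$, $\chi_{j}$ and $c_{j} \rightarrow 0$
as in lemma \ref{derfun}, with $|\lambda(c_{j})| > j$, and put
$X = \sum_j c_{j}\chi_{j}\del_{1}$. Near $m_{j}$, we have
$\beta(X) = c_{j}\beta(\del_{1}) + \lambda(c_{j})\del_{1}$, which is
unbounded. So $\lambda = 0$.

Takens' theorem \cite{Ta} says that every linear derivation of the Lie
algebra of all smooth real vector fields on a manifold is inner. It remains
to apply this to the real and imaginary parts of $\beta$. \qed

\subsection{Twisting the scalars}

Since derivations of $\C$ do not extend to $A$, they obstruct (\ref{hkr}).

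\begin{Proposition}\label{twist}
Each nonzero derivation $\lambda$ of the field $\C$ gives a nonzero class
in $\HH^{2}(A,A)$, represented by a symmetric cocycle. Its image in
$\HH^{2}_{\Q}(A,A)$ is zero.
\end{Proposition}
\proof
Choose a basis of $A$ over $\C$, and let $T$ apply $\lambda$ to the
coefficients. Then $T(cf) = cT(f) + \lambda(c)f$, so $d_{H}T$ is
$\C$-bilinear. If $d_{H}T = d_{H}T'$ with $T'$ linear, then $T - T'$ is a
derivation. It is linear by lemma \ref{derfun}, whence $\lambda = 0$. \qed

\subsection{Cocycles as derivations modulo smooth functions}

Let $\Fun(M)$ be the $A$-module of all functions $M \rightarrow \C$. The
following proposition tells us where to look for further classes.

\begin{Proposition}\label{pointwise}
There is an isomorphism
$$
\HH^{2}(A,A) \simeq \Gamma(\wedge^{2}T_{\C}M) \oplus
\frac{\Der_{\C}(A,\Fun(M)/A)}{\Der_{\C}(A,\Fun(M))}\,,
$$
where the denominator stands for its image in the numerator.
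\end{Proposition}
\proof
The antisymmetric part of a 2-cocycle is a biderivation, hence a bivector
field, and all coboundaries are symmetric. By the long exact sequence for
$A \subset \Fun(M)$, it suffices to show that a symmetric cocycle $c$ is a
coboundary in $\Fun(M)$. This can be done one point at a time.

Fix $m \in M$, with maximal ideal $\m \subset A$, and put
$c_{m}(f,g) = c(f,g)(m)$. After subtracting the coboundary of
$f \mapsto c_{m}(1,1)f(m)$, we have $c_{m}(1,\,\cdot\,) = 0$. For
$f,h \in \m$, the cocycle identity reads $c_{m}(fg,h) = c_{m}(f,gh)$. So
$c_{m}$ is a linear functional on the symmetric square $S^{2}_{A}\m$.

The multiplication map $S^{2}_{A}\m \rightarrow \m^{2}$ is bijective. This
need only be checked after localising at $\m$, that is, for germs at $m$.
There, co-ordinates $x_{\mu}$ centred at $m$ form a regular sequence which
generates $\m$. If $\sum x_{\mu}h_{\mu} = 0$, then
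$h_{\mu} = \sum a_{\mu\nu}x_{\nu}$ with $a_{\mu\nu}$ antisymmetric, so
$\sum x_{\mu}\cdot h_{\mu}$ is zero in the symmetric square.

We may thus define $b_{m}$ on $\m^{2}$ by $b_{m}(fg) = -c_{m}(f,g)$, and
extend it linearly to $A$ with $b_{m}(1) = 0$. Then $d_{H}b_{m} = c_{m}$.
\qed

We will use functions that fail to be smooth at a single point. From now
on, fix $o \in M$, and fix real functions $x_{1},\ldots,x_{n} \in A$ which
form a chart centred at $o$. Put
$$
\mathcal{Q} = C^{\infty}(M - \{o\})/A\,.
$$
A multilinear map $\omega : A^{k} \rightarrow \mathcal{Q}$ which is a
derivation in each argument is a Hochschild cocycle. We denote its image
under the connecting homomorphism by $[\omega] \in \HH^{k+1}(A,A)$, and we
write
$\Alt\,\omega(f_{1},\ldots,f_{k}) =
\sum_{\pi}\mathrm{sgn}(\pi)\,\omega(f_{\pi(1)},\ldots,f_{\pi(k)})$.

\begin{Lemma}\label{detect}
Suppose that $\omega$ vanishes whenever one of its arguments is a
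co-ordinate $x_{\mu}$. If the image of $[\omega]$ in $\HH^{k+1}_{\Q}(A,A)$
is zero, then $\Alt\,\omega = 0$.
\end{Lemma}
\proof
By the long exact sequence, $\omega$ is cohomologous over $\Q$ to the
reduction of a multi-additive cocycle $\beta$ with values in
$C^{\infty}(M - \{o\})$. For a module over a commutative algebra, $\Alt$
annihilates coboundaries, and it maps cocycles to multiderivations
\cite[\S 1.3]{Lo}. So $\Alt\,\omega$ is the reduction of $\Alt\,\beta$. By
lemma \ref{derfun}, we have
$$
\Alt\,\beta(f_{1},\ldots,f_{k}) = \sum_{\mu_{1},\ldots,\mu_{k}}
\Alt\,\beta(x_{\mu_{1}},\ldots,x_{\mu_{k}})\,
\del_{\mu_{1}}f_{1}\cdots\del_{\mu_{k}}f_{k}
$$
on a punctured neighbourhood of $o$. The coefficients lie in $A$ by the
assumption on $\omega$. Hence $\Alt\,\beta$ takes values in $A$. \qed

\section{Wave packets}\label{waves}

We now construct submodules of $\mathcal{Q}$ in which every linear
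differential equation has exactly one solution.

Let $I \subset A$ be the ideal of functions that are flat at $o$. By Borel's
theorem, $A/I$ is the algebra $\hat{A} = \C[[x_{1},\ldots,x_{n}]]$. Let $A'$
be the algebra of smooth functions on $M - \{o\}$ each of whose derivatives
is bounded near $o$ by some power of $1/|x|$. A function all of whose
derivatives are $O(|x|^{l})$ for every $l$ extends to an element of $I$, so
$I$ is an ideal in $A'$ as well. We write
$$
\tau : A' \rightarrow \mathcal{M} := A'/I
$$
for the quotient map. The algebra $\mathcal{M}$ contains $\hat{A}$, it
carries the commuting derivations $\del_{\mu}$, and
$\mathcal{M}/\hat{A} = A'/A$ is a submodule of $\mathcal{Q}$.

\subsection{The modules $W_{k}$}

Choose real numbers $a_{1},\ldots,a_{n} \in (1,2)$ and
$b_{1},\ldots,b_{n} \in (4,5)$ such that all $2n$ of them are linearly
independent over $\Q$. With $s_{j} = 2^{-j}$, define positions and
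frequencies by
$$
p_{j} = (s_{j}^{a_{1}},\ldots,s_{j}^{a_{n}})\,,\qquad
\xi_{j} = (s_{j}^{-b_{1}},\ldots,s_{j}^{-b_{n}})\,.
$$
Let $B_{j}$ be the closed ball of radius $s_{j}^{3}$ around $p_{j}$. We
consider only $j \geq j_{0}$, with $j_{0}$ so large that these balls are
disjoint, lie in the chart, and satisfy $x_{1} > 0$ and
$s_{j}^{2} \leq |x| \leq s_{j}$.

For $m \in \R$, let $\mathcal{S}^{m}$ be the space of sequences
$\sigma = (\sigma_{j})$ of smooth functions of $t \in \R^{n}$, supported in
the closed unit ball, such that
$\|\sigma_{j}\|_{C^{l}} = O(s_{j}^{m})$ for every $l$. Put
$\mathcal{S} = \bigcup_{m}\mathcal{S}^{m}$ and
$\mathcal{S}^{\infty} = \bigcap_{m}\mathcal{S}^{m}$.

\begin{Definition}
For $\sigma \in \mathcal{S}$ and an integer $k \geq 1$, the `wave packet'
$w_{k}(\sigma) \in A'$ is
$$
w_{k}(\sigma)(x) = \sum_{j} \sigma_{j}\Big(\frac{x - p_{j}}{s_{j}^{3}}\Big)
\,e^{ik\,\xi_{j}\cdot x}\,.
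$$
We denote the subspace $\tau(w_{k}(\mathcal{S}))$ of $\mathcal{M}$ by
$W_{k}$.
\end{Definition}

Each derivative costs at most a factor $s_{j}^{-5}$, so $w_{k}(\sigma)$
does lie in $A'$. Note that $W_{k}W_{l} \subseteq W_{k+l}$.

\begin{Lemma}\label{complete}
The map $\tau \circ w_{k}$ induces an isomorphism
$\mathcal{S}/\mathcal{S}^{\infty} \simeq W_{k}$, and $W_{k}$ injects into
$\mathcal{Q}$. The space $\mathcal{S}/\mathcal{S}^{\infty}$ is complete with
respect to the filtration by the $\mathcal{S}^{m}$.
\end{Lemma}
\proof
If $\sigma \in \mathcal{S}^{\infty}$, then $w_{k}(\sigma) \in I$.
Conversely, suppose that $w_{k}(\sigma)$ extends smoothly over $o$. As it
vanishes for $x_{1} < 0$, it is flat, so its derivatives on $B_{j}$ are
$O(s_{j}^{m})$ for all $m$. Multiplying by $e^{-ik\,\xi_{j}\cdot x}$ and
rescaling, we see that $\sigma \in \mathcal{S}^{\infty}$.

For completeness, let $\sigma^{(l)} \in \mathcal{S}^{m_{l}}$, with $m_{l}$
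increasing to infinity. Choose $j_{l}$ increasing to infinity such that
$\|\sigma^{(l)}_{j}\|_{C^{l}} \leq 2^{-l}s_{j}^{m_{l}-1}$ for
$j \geq j_{l}$. Let $\sigma_{j}$ be the finite sum of the
$\sigma_{j}^{(l)}$ with $j_{l} \leq j$. Then
$\sigma - \sum_{l<L}\sigma^{(l)} \in \mathcal{S}^{m_{L}}$ for every $L$.
\qed

\subsection{Inverting differential operators}

Let $D = \hat{A}[\del_{1},\ldots,\del_{n}]$ be the ring of differential
operators with power series coefficients. It acts on $\mathcal{M}$. The
next proposition is the heart of the construction.

\begin{Proposition}\label{invert}
Every nonzero $P \in D$ maps $W_{k}$ bijectively onto itself.
\end{Proposition}
\proof
We write $s^{e}$ for multiplication by the sequence $(s_{j}^{e})$, which
maps $\mathcal{S}^{m}$ bijectively onto $\mathcal{S}^{m+e}$. In terms of
$\sigma$, the operators $x_{\mu}$ and $\del_{\mu}$ act as
$$
x_{\mu} = s^{a_{\mu}}\big(1 + s^{3-a_{\mu}}\,t_{\mu}\big)\,,\qquad
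\del_{\mu} = ik\,s^{-b_{\mu}}
\Big(1 + \frac{s^{b_{\mu}-3}}{ik}\,\frac{\del}{\del t_{\mu}}\Big)\,.
$$
Both $3 - a_{\mu}$ and $b_{\mu} - 3$ exceed 1. The monomial
$x^{\alpha}\del^{\beta}$ therefore acts as
\begin{equation}\label{monomial}
(ik)^{|\beta|}\,s^{a\cdot\alpha - b\cdot\beta}\,(1 + R_{\alpha\beta})\,,
\qquad
R_{\alpha\beta}\,\mathcal{S}^{m} \subseteq \mathcal{S}^{m+1}\,.
\end{equation}
Multiplication by a function in $A$ preserves each $\mathcal{S}^{m}$. If the
function vanishes to order $l$ at $o$, then by Hadamard's lemma it maps
$\mathcal{S}^{m}$ into $\mathcal{S}^{m+l}$. In particular, $D$ preserves
$W_{k}$.

Write $P = \sum q_{\alpha\beta}x^{\alpha}\del^{\beta}$, where only finitely
many $\beta$ occur. Among the terms with $q_{\alpha\beta} \neq 0$, only
finitely many have their exponent $a\cdot\alpha - b\cdot\beta$ below any
given bound. These exponents are all different, by the choice of $a$ and
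$b$. So there is a unique term with the smallest exponent $e$.

Truncate the coefficients of $P$ at an order so high that the remainder
maps $\mathcal{S}^{m}$ into $\mathcal{S}^{m+e+1}$, and apply
(\ref{monomial}) to the finitely many terms that are left. We find that on
$\mathcal{S}/\mathcal{S}^{\infty}$,
$$
P = c\,s^{e}(1 - R)\,,
$$
where $c \neq 0$ is a constant and $R$ raises the filtration by a fixed
$\varepsilon > 0$. By lemma \ref{complete}, the series $\sum_l R^{l}$
converges to an inverse of $1 - R$. \qed

The ring $D$ is a Noetherian domain, since its associated graded ring is a
polynomial ring over $\hat{A}$. It therefore has a skew field of fractions
$\D$. Let $K$ be the field of fractions of $\hat{A}$, and let
$D_{K} = K[\del_{1},\ldots,\del_{n}]$. Then $\D$ is also the skew field of
fractions of $D_{K}$, and it is flat over $D_{K}$ \cite[ch.\,2]{MR}.

\begin{Corollary}\label{injective}
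Each $W_{k}$ with $k \geq 1$ is a left vector space over $\D$, and an
injective $D_{K}$-module. With $W_{0} = K$, the external direct sum
$\bigoplus_{k \geq 0}W_{k}$ is a commutative $K$-algebra on which the
$\del_{\mu}$ act by commuting derivations.
\end{Corollary}
\proof
The first statement restates proposition \ref{invert}. If $W_{k}$ is a
submodule of a $D_{K}$-module $E$, then by flatness
$W_{k} = \D \otimes_{D_{K}} W_{k}$ is a subspace of
$\D \otimes_{D_{K}} E$. A projection onto this subspace gives a retraction
$E \rightarrow W_{k}$, so $W_{k}$ is injective. Finally, the products
$W_{k} \times W_{l} \rightarrow W_{k+l}$ are bilinear over $\hat{A}$, and
hence over $K$. \qed

\section{Deforming Taylor series}\label{taylor}

Throughout this section, $F \subset K$ is a subfield which contains
$\C(x)$, is closed under the $\del_{\mu}$, and is countably generated over
$\C$. Later on, it will hold the coefficients of the structure that we wish
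to deform.

\begin{Definition}
A derivation $\delta : K \rightarrow W_{1}$ is `admissible' if it vanishes
on $F$ and commutes with $\del_{1},\ldots,\del_{n}$.
\end{Definition}

We show that admissible derivations are plentiful, and that each of them
extends to all orders.

\subsection{Admissible derivations}

\begin{Lemma}\label{independent}
There is a set $\mathcal{U}_{0} \subset \hat{A}$ of cardinality $\cont$ such
that the series $\del^{\alpha}u$, for all $u \in \mathcal{U}_{0}$ and all
multi-indices $\alpha$, are algebraically independent over $\C(x)$.
\end{Lemma}
\proof
With the topology of coefficientwise convergence, $\hat{A}$ is a perfect
Polish space. Fix $r$ and $l$. Let $\mathcal{P}$ be the space of polynomials
of degree at most $l$ in the $x_{\mu}$ and in variables $y_{\nu,\alpha}$,
where $1 \leq \nu \leq r$ and $|\alpha| \leq l$. Let
$Z_{r,l} \subseteq \hat{A}^{r}$ consist of the tuples $(u_{\nu})$ for which
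$P(x,\del^{\alpha}u_{\nu}) = 0$ for some nonzero $P \in \mathcal{P}$. This
set is closed, because the unit sphere of $\mathcal{P}$ is compact.

Choose finitely many points $(x^{(i)},y^{(i)})$, with distinct nonzero
$x^{(i)} \in \C^{n}$, such that no nonzero $P \in \mathcal{P}$ vanishes at
all of them. By Hermite interpolation, there are tuples of polynomials with
$l$-jet $y^{(i)}$ at each $x^{(i)}$, and with any prescribed finite jet at
the origin. These tuples are dense in $\hat{A}^{r}$, and lie outside
$Z_{r,l}$. So $Z_{r,l}$ is nowhere dense.

Mycielski's theorem \cite[19.1]{Ke} states that, given countably many meagre
subsets of finite powers of a nonempty perfect Polish space, there is a
Cantor set such that no tuple of distinct points from it lies in any of
them. We take this Cantor set for $\mathcal{U}_{0}$. \qed

The K\"ahler differentials $\Omega_{K/F}$ form a left $D_{K}$-module, with
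$$
\del_{\mu}(f\,dg) = (\del_{\mu}f)\,dg + f\,d(\del_{\mu}g)\,.
$$
An admissible derivation is the same thing as a $D_{K}$-linear map
$\Omega_{K/F} \rightarrow W_{1}$.

\begin{Proposition}\label{many}
There is a set $\mathcal{U} \subset \hat{A}$ of cardinality $\cont$ such
that every map $\mathcal{U} \rightarrow W_{1}$ extends to an admissible
derivation.
\end{Proposition}
\proof
In characteristic zero, algebraically independent elements have linearly
independent differentials. So the $du$ with $u \in \mathcal{U}_{0}$ generate
a free $D_{K}$-submodule of $\Omega_{K/\C(x)}$. By flatness, they are
linearly independent in $\D \otimes_{D_{K}} \Omega_{K/\C(x)}$.

The space $\D \otimes_{D_{K}} \Omega_{K/F}$ is the quotient of the latter by
a subspace of countable dimension. After removing countably many elements
from $\mathcal{U}_{0}$, we obtain a set $\mathcal{U}$ whose differentials
remain independent in this quotient. Since $W_{1}$ is a vector space over
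$\D$, we may prescribe their images at will. \qed

\subsection{Integrating a derivation}

\begin{Proposition}\label{integrate}
Let $\delta$ be admissible. Then there are $F$-linear maps
$\Phi_{k} : K \rightarrow W_{k}$ which commute with the $\del_{\mu}$, such
that $\Phi_{0} = \id$, $\Phi_{1} = \delta$, $\Phi_{k}(F) = 0$ for
$k \geq 1$, and
$$
\Phi_{k}(fg) = \sum_{l=0}^{k}\Phi_{l}(f)\,\Phi_{k-l}(g)\,.
$$
\end{Proposition}
\proof
Let $W^{(k)}$ be the quotient of $\bigoplus_{l} W_{l}$ by the terms of
degree $l > k$. Suppose that $\Phi_{0} + \ldots + \Phi_{k-1}$ is a
homomorphism of $F$-algebras $K \rightarrow W^{(k-1)}$ which commutes with
the $\del_{\mu}$. For $k = 2$, this just says that $\delta$ is admissible.

The kernel $W_{k}$ of $W^{(k)} \rightarrow W^{(k-1)}$ has square zero. A
field extension in characteristic zero is formally smooth
\cite[thm.\,26.9]{Ma}, so our homomorphism lifts to a homomorphism of
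$F$-algebras $\Psi : K \rightarrow W^{(k)}$. The commutators
$\omega_{\mu} = \del_{\mu}\Psi - \Psi\del_{\mu}$ take values in $W_{k}$.
They are derivations that vanish on $F$, and we regard them as $K$-linear
maps $\Omega_{K/F} \rightarrow W_{k}$.

Because the $\del_{\mu}$ commute, we have
$[\del_{\mu},\omega_{\nu}] = [\del_{\nu},\omega_{\mu}]$. This is the
condition for the operators
$$
\del_{\mu}(w,\theta) =
(\del_{\mu}w + \omega_{\mu}(\theta)\,,\,\del_{\mu}\theta)
$$
on $W_{k} \oplus \Omega_{K/F}$ to commute. They thus define an extension of
the $D_{K}$-module $\Omega_{K/F}$ by $W_{k}$, which splits by corollary
\ref{injective}. A splitting has the form
$\theta \mapsto (\eta(\theta),\theta)$, where $\eta$ is $K$-linear and
$[\del_{\mu},\eta] = -\omega_{\mu}$. Then $f \mapsto \Psi(f) + \eta(df)$ is
another lift, and it commutes with the $\del_{\mu}$. We let $\Phi_{k}$ be
its component of degree $k$. \qed

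Fix $N \geq 1$. Restricting to $\hat{A}$ and extending linearly over
$\C[[\hbar]]$, we obtain a homomorphism of algebras
$$
\Phi = \sum_{k \geq 0}\hbar^{kN}\Phi_{k} \,:\,
\hat{A}[[\hbar]] \rightarrow \mathcal{M}[[\hbar]]\,.
$$
It commutes with the $\del_{\mu}$, and it fixes $F \cap \hat{A}$. For
$k \geq 1$, choose a linear section of
$\tau : w_{k}(\mathcal{S}) \rightarrow W_{k}$, and let
$L_{k} : A \rightarrow A'$ be the composite of $\Phi_{k}\circ\tau$ with this
section. Note that $L_{k}(f) = 0$ if $\tau(f) \in F$. Put
$$
L = \id + \sum_{k \geq 1}\hbar^{kN}L_{k} \,:\,
A[[\hbar]] \rightarrow A'[[\hbar]]\,.
$$

\begin{Lemma}\label{image}
The map $L$ is injective, and its image consists of all $f \in A'[[\hbar]]$
with $\tau(f) \in \Phi(\hat{A}[[\hbar]])$.
\end{Lemma}
\proof
Injectivity is seen on the lowest nonzero coefficient. As
$\tau L = \Phi\tau$, the image has the stated property. Conversely, suppose
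that $\tau(f) = \Phi(\tau(g))$ with $g \in A[[\hbar]]$. Then $h = f - L(g)$
lies in $I[[\hbar]]$, where $L$ is the identity, so $f = L(g+h)$. \qed

\section{The main theorems}\label{main}

\subsection{Hochschild cohomology}

The isomorphism (\ref{hkr}) is trivial for $q = 0$, and it holds for $q = 1$
by lemma \ref{derfun}. Its right hand side has dimension at most $\cont$.

\begin{Theorem}\label{hochschild}
For every $q \geq 2$, the space $\HH^{q}(A,A)$ has dimension $2^{\cont}$,
and so does its image in $\HH^{q}_{\Q}(A,A)$.
\end{Theorem}
\proof
There are only $2^{\cont}$ cochains. It thus suffices to find $2^{\cont}$
classes with distinct images in $\HH^{q}_{\Q}(A,A)$.

Take $F = \C(x)$, let $\mathcal{U}$ be as in proposition \ref{many}, and put
$k = q-1$. Let $w \in W_{1}$ be the class of a wave packet in which all
$\sigma_{j}$ are the same nonzero function. By lemma \ref{complete}, $w^{k}$
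is nonzero in $\mathcal{Q}$. For each $S \subseteq \mathcal{U}$, choose an
admissible derivation $\delta_{S}$ with value $w$ on $S$ and value $0$ on
$\mathcal{U} - S$. Fix distinct $u_{2},\ldots,u_{k} \in \mathcal{U}$. For
$S \subseteq \mathcal{U} - \{u_{2},\ldots,u_{k}\}$, define
$$
\omega_{S}(f_{1},\ldots,f_{k}) = \delta_{S}(\tau f_{1})\,
\delta_{\{u_{2}\}}(\tau f_{2})\cdots\delta_{\{u_{k}\}}(\tau f_{k})
\,\in\, W_{k} \subset \mathcal{Q}\,.
$$
This is a derivation in each argument, and it vanishes on co-ordinates.

Evaluate $\Alt\,\omega_{S}$ on functions with Taylor series
$u,u_{2},\ldots,u_{k}$, where $u$ is a further element of $\mathcal{U}$. The
result is $w^{k}$ if $u \in S$, and zero otherwise. So
$\Alt(\omega_{S} - \omega_{S'}) \neq 0$ for $S \neq S'$, and lemma
\ref{detect} shows that the classes $[\omega_{S}]$ have distinct images.
\qed

{\bf Remark\quad} The Hochschild complex of $A$ over $\C$ is the
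complexification of that of $C^{\infty}(M,\R)$ over $\R$. The cohomology of
the real algebra therefore has dimension $2^{\cont}$ in these degrees too.

\subsection{Star products}

We will need the continuous version of (\ref{hkr}) in degree two
(\cite{Co}, \cite{Pf}, \cite{Na}). It states that a continuous bilinear
2-cocycle on $A$ is the sum of a bivector field and the coboundary of a
continuous linear map. If the cocycle is symmetric, the bivector field is
zero.

\begin{Lemma}\label{regular}
Let $T$ be a ring equivalence between star products $\star'$ and $\star''$
whose terms $C'_{r}$ and $C''_{r}$ are continuous for $r < N$. Then
$C'_{N} - C''_{N} - d_{H}T_{N}$ is continuous and $\C$-bilinear.
\end{Lemma}
\proof
The coefficient of $\hbar^{r}$ in $T(f \star' g) = T(f) \star'' T(g)$
expresses $C'_{r} - C''_{r} - d_{H}T_{r}$ in terms of the $C'_{l}$,
$C''_{l}$ and $T_{l}$ with $l < r$. It therefore suffices to show that
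$T_{r}$ is continuous and $\C$-linear for $r < N$.

By induction on $r$, the symmetric cocycle $d_{H}T_{r}$ is continuous and
$\C$-bilinear. So it equals $d_{H}T'$ for a continuous linear map $T'$. The
difference $T_{r} - T'$ is an additive derivation, hence a vector field by
lemma \ref{derfun}. \qed

We can now prove the main result.

\begin{Theorem}\label{star}
Let $\star$ be a differential star product on $M$, and let $N \geq 1$. Then
there is a family of $2^{\cont}$ star products with the following
properties.
\begin{enumerate}
\item Each agrees with $\star$ modulo $\hbar^{N}$, and agrees with $\star$
to all orders on a dense subalgebra of $A$. Each is commutative if $\star$
is.
\item No two of them are ring equivalent.
\item None of them is ring equivalent to a continuous star product.
\end{enumerate}
\end{Theorem}
\proof
Near $o$, each term $C_{r}$ of $\star$ has finitely many coefficients. Let
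$F$ be generated over $\C(x)$ by the Taylor series of all these
coefficients and of their derivatives. By proposition \ref{many}, there are
$2^{\cont}$ nonzero admissible derivations. For each such $\delta$, choose
$\Phi$ and $L$ as in section \ref{taylor}.

Being differential, $\star$ extends to an associative product on
$A'[[\hbar]]$, which descends to $\mathcal{M}[[\hbar]]$. The homomorphism
$\Phi$ commutes with the $\del_{\mu}$ and fixes the coefficients of the
$C_{r}$, so
$$
\Phi(f) \star \Phi(g) = \Phi(f \star g)
\qquad \mbox{for all } f,g \in \hat{A}[[\hbar]]\,.
$$
By lemma \ref{image}, the image of $L$ is closed under $\star$. We thus
obtain a star product on $A[[\hbar]]$ by setting
$$
f \star_{\delta} g = L^{-1}\big(L(f) \star L(g)\big)\,.
$$
Comparing powers of $\hbar$, we find that its terms satisfy
\begin{equation}\label{terms}
C^{\delta}_{r} = C_{r} \quad (r < N)\,,\qquad
C^{\delta}_{N} = C_{N} + d_{H}L_{1}\,.
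\end{equation}

The functions with Taylor series in $F$ form a subalgebra of $A$. It is
dense, as it contains all functions that are polynomial near $o$. It is
closed under the $C_{r}$, and $L$ is the identity on it, so
$\star_{\delta}$ and $\star$ agree there. Commutativity is clearly inherited
from $\star$. This proves the first property.

The cocycle $d_{H}L_{1}$ represents the class $[\delta\circ\tau]$ of lemma
\ref{detect}. Suppose that $\star_{\delta}$ is ring equivalent to
$\star_{\delta'}$. By (\ref{terms}) and lemma \ref{regular}, the symmetric
cocycle $d_{H}(L_{1} - L'_{1}) - d_{H}T_{N}$ is continuous and
$\C$-bilinear. It is therefore a coboundary, and
$[(\delta - \delta')\circ\tau]$ vanishes in $\HH^{2}_{\Q}(A,A)$. By lemma
\ref{detect}, $\delta$ and $\delta'$ agree on $\hat{A}$, and hence on $K$.
This proves the second property.

If $\star_{\delta}$ is ring equivalent to a continuous star product, the
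same argument applies with $L'_{1} = 0$. It yields $\delta = 0$, contrary to
our choice. \qed

Taking $N \geq 2$ leaves the Poisson bracket unchanged. Since every Poisson
manifold has a differential star product \cite{Ko}, we obtain the
following.

\begin{Corollary}
Every Poisson structure on $M$ has exactly $2^{\cont}$ quantisations up to
ring equivalence. In particular, this holds for the standard symplectic
structure on $\R^{2d}$, for which all differential quantisations are
equivalent to the Moyal product.
\end{Corollary}

For the pointwise product, theorem \ref{star} shows that $A$ is not
formally rigid as a commutative ring.

\section{Vector fields}\label{vector}

Formal deformations of the Lie algebra $\g$, and ring equivalences between
them, are defined just as for $A$. The Lie bracket has constant
coefficients in any chart, so the same construction applies.

\begin{Theorem}\label{lie}
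The Lie algebra $\g$ of compactly supported complex vector fields on $M$
has $2^{\cont}$ formal deformations, no two of which are ring equivalent,
even modulo $\hbar^{2}$. In particular, $\g$ is not formally rigid, and
$H^{2}(\g,\g)$ has dimension $2^{\cont}$.
\end{Theorem}
\proof
Take $F = \C(x)$ and $N = 1$, and let $\delta$ be admissible. For $k \geq 1$,
the function $L_{k}(f)$ depends only on the Taylor series of $f$ at $o$, and
it is supported in a compact part of the chart. We may thus define
$L_{k}(X) = \sum_{\mu}L_{k}(X^{\mu})\del_{\mu}$ for $X \in \g$, and put
$L = \id + \sum_{k \geq 1} \hbar^{k}L_{k}$.

As in lemma \ref{image}, $L$ is injective. Its image consists of those
series of vector fields on $M - \{o\}$ whose terms vanish outside compact
subsets of $M$, and whose components near $o$ define elements of
$\Phi(\hat{A}[[\hbar]])$. Because $\Phi$ respects products and derivatives,
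this image is closed under the Lie bracket. So
$[X,Y]_{\delta} = L^{-1}[L(X),L(Y)]$ is a formal deformation of $\g$. Its
first order term is
$$
[L_{1}(X),Y] + [X,L_{1}(Y)] - L_{1}([X,Y])\,.
$$

Suppose that the deformations for $\delta$ and $\delta'$ are ring equivalent
modulo $\hbar^{2}$. Then $\beta = L_{1} - L'_{1} - T_{1}$ is an additive
derivation from $\g$ to the vector fields on $M - \{o\}$. By lemma
\ref{dervec}, $\beta = [Z,\,\cdot\,]$ for a vector field $Z$ on
$M - \{o\}$.

If $X$ is polynomial near $o$, then $L_{1}(X) = L'_{1}(X) = 0$, so $[Z,X]$
extends smoothly over $o$. Near $o$, we have
$$
Z = \Big[Z\,,\,\sum_{\mu}x_{\mu}\del_{\mu}\Big] -
\sum_{\mu}x_{\mu}[Z,\del_{\mu}]\,,
$$
so $Z$ itself extends smoothly. But then $L_{1}(X) - L'_{1}(X)$ is smooth
for every $X \in \g$. Since $W_{1}$ injects into $\mathcal{Q}$, this means
that $\delta = \delta'$.

Proposition \ref{many} provides $2^{\cont}$ admissible derivations, and
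there are no more cochains than that. \qed

{\bf Remark\quad} By complexification, the second adjoint cohomology of the
real Lie algebra $\Gamma_{c}(TM)$ has dimension $2^{\cont}$ as well. For
$M = S^{1}$, this stands in contrast with the vanishing of the continuous
cohomology \cite{FS}, and with the rigidity of the Witt algebra \cite{Sc}.

\section{Discussion}\label{discussion}

In degree one, an algebraic identity is enough to make a map local and
differential. This is what happens in \cite{Ta} and \cite{Ja}, and in lemmas
\ref{derfun} and \ref{dervec}. We have seen that it does not happen in
degree two. A symmetric cocycle is still trivial at every single point, by
proposition \ref{pointwise}, but the pointwise trivialisations need not fit
together smoothly. The regularity assumption in the classification of star
products therefore cannot be dropped, for any Poisson manifold of positive
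dimension.

Our examples are ordinary away from one point. Each is a subalgebra of the
given star product algebra over $M - \{o\}$, in which a function with a
transcendental Taylor series at $o$ is accompanied by a train of wave
packets. The positions and frequencies of these packets are chosen so that
no nonzero differential operator with power series coefficients can be
characteristic there. This is what makes the construction compatible with
any countable collection of differential operators at once.

The axiom of choice enters in propositions \ref{many} and \ref{integrate},
and in the choice of the maps $L_{k}$. No Borel formula is to be expected,
as a bilinear Borel map between separable Fr\'echet spaces is continuous.

Complex numbers play an essential part in our passage from first order to
all orders. Products of the packets in $W_{k}$ again have positive
frequency, whereas the square of a real packet has a component of frequency
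zero, to which proposition \ref{invert} does not apply. The statements on
cohomology hold over $\R$, as we have remarked. We do not know whether
theorem \ref{star} remains true for Hermitian star products on symplectic
manifolds, or whether the real Lie algebra $\Gamma_{c}(TM)$ has formal
deformations that are nontrivial up to ring equivalence.

\end{document}
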